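\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{\bf\large Global convergence stability of the ideal free distribution in reaction-diffusion competition models with edge behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the evolution of movement in a competition model on a bounded landscape of any dimension. The model covers patchy landscapes with edge behavior and smooth landscapes with advection. Strategies that produce the ideal free distribution (IFD) are known to resist invasion. Earlier results on whether small mutations lead to them rely on monotonicity or on special limits, and the answer is negative along some one-parameter families. We prove that, in every landscape and from every initial strategy, the canonical equation of adaptive dynamics converges to the IFD in two settings. In the first, habitat preferences undergo independent multiplicative mutations; convergence is then exponential, and diffusion rates that evolve at the same time have positive limits. In the second, the strategy is a function and mutations are additive on the reciprocal scale, with arbitrary covariance. Some hypothesis on mutations is necessary. For three habitats we determine exactly which covariance matrices of multiplicative mutations give convergence in every landscape; for all the others, selection can empty a habitat forever. Finally, we show that the finite-dimensional trajectories are followed, with high probability, by sequences of competitive exclusions in the reaction-diffusion system itself.
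\end{abstract}

\section{Introduction}

When the environment varies in space but not in time, random movement is selected against \cite{Dockery,Hastings}. Directed movement can remove this cost. A population that matches the carrying capacity everywhere has an ideal free distribution (IFD) \cite{Fretwell}. A strategy that produces it invades, and resists invasion by, strategies that do not \cite{ALM,CCL,KB}.

In fragmented landscapes, individuals make their movement decisions at the edges of patches, and the density jumps there \cite{ML,OC}. On an interval divided into patches $\Omega_i=(x_{i-1},x_i)$, with diffusion rates $d_i$ and carrying capacities $k_i$, the interface conditions are
\begin{equation}\label{edge}
u(x_i^+)=p_iu(x_i^-),\qquad d_{i+1}u_x(x_i^+)=d_iu_x(x_i^-),\qquad i=1,\dots,n-1 .
\end{equation}
The IFD corresponds to $p_i=k_{i+1}/k_i$. For two patches, Maciel et al.\ \cite{MCCL} proved that this strategy is evolutionarily stable and can invade any other. Liu and Chen \cite{LC} showed that it is also globally convergence stable: of two strategies on the same side of it, the closer one wins. For $n$ patches they obtained exclusion and coexistence results when all the differences $p_i-k_{i+1}/k_i$ of each species have one sign. This makes the steady states monotone, and they left the non-monotone case open.

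We work with a model that contains both the smooth and the patchy case. Let $\Omega\subset\R^N$, $N\ge1$, be a bounded Lipschitz domain. Let $L^\infty_+$ be the set of measurable functions on $\Omega$ bounded above and below by positive constants, and fix $r,k\in L_+^\infty$. A \emph{strategy} is a pair $\sigma=(\rho,c)\in(L^\infty_+)^2$. A resident $u$ with strategy $\sigma$ and a mutant $v$ with strategy $\hat\sigma=(\hat\rho,\hat c)$ satisfy
\begin{equation}\label{model}
\begin{cases}
u_t=\nabla\cdot\Big(c\nabla\dfrac{\rho u}{k}\Big)+ru\Big(1-\dfrac{u+v}{k}\Big),\\[8pt]
v_t=\nabla\cdot\Big(\hat c\nabla\dfrac{\hat\rho v}{k}\Big)+rv\Big(1-\dfrac{u+v}{k}\Big),
\end{cases}
\end{equation}
with no-flux boundary conditions. The equations hold weakly, with $\rho u/k,\ \hat\rho v/k\in H^1(\Omega)$. Movement alone would produce a density proportional to $k/\rho$, so a strategy is \emph{ideal free} exactly when $\rho$ is constant. For a constant $\gamma>0$, the pairs $(\rho,c)$ and $(\gamma\rho,c/\gamma)$ describe the same movement. There are three standard examples.
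\begin{enumerate}
\item[(a)] If $k=k_i$, $\rho=z_i$ and $c=d_ik_i/z_i$ on $\Omega_i$, we obtain \eqref{edge} with $p_i=k_{i+1}z_i/(k_iz_{i+1})$. The same choice describes edge behavior in any dimension.
\item[(b)] If $\rho=ke^{-P}$ and $c=de^P$, the movement term is $\nabla\cdot(d\nabla u-du\nabla P)$, as in \cite{ALM,CCL}.
\item[(c)] If $\rho=kD$ and $c=1$, the movement term is $\Delta(D(x)u)$.
\end{enumerate}

That a strategy cannot be invaded does not imply that evolution will find it. The question addressed here is whether small mutations lead to the IFD from an arbitrary strategy in an arbitrary landscape. Apart from \cite{LC}, positive answers were known in case (b) on an interval, along families $P=\log k+\alpha R$ and under monotonicity assumptions \cite{CCL,GLMP}. Without monotonicity, convergence stability along such families can fail \cite{ALM}, and other strategies appear to attract evolution \cite{GLMP}. Related results for discrete patches and for the limit of fast dispersal are in \cite{KLS,CCLL}. We are not aware of a global convergence theorem for several evolving traits in a general landscape. We prove the following, without monotonicity assumptions and in every dimension.
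\begin{enumerate}
\item[(i)] Along the straight segment from any $\rho$ to a constant, the strategy closer to the IFD invades the farther one, and not conversely (Theorem \ref{chord}).
\item[(ii)] The canonical equation converges to the IFD from every initial strategy if the habitat values of $\log\rho$ mutate independently. It also does so if the function $\rho$ mutates additively, with any covariance, in a convex set of feasible strategies (Theorem \ref{main}). This is the main result.
\item[(iii)] For three habitats and a constant covariance of $\log\rho$, convergence holds in every landscape if and only if the covariance can be produced by independent mutations (Theorem \ref{three}).
\item[(iv)] With probability tending to one as the mutation size tends to zero, successive invasions in \eqref{model} end in competitive exclusion and follow the canonical equation (Theorem \ref{tss}).
\end{enumerate}

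We use the framework of adaptive dynamics \cite{DL}. With several traits, convergence stability may depend on the mutational covariance, as Leimar \cite{Leimar} has emphasized. The new ingredient is identity \eqref{key}: in the variable $\rho$, the selection gradient always has a positive component towards every ideal free strategy. Deriving Lyapunov functions from such an inequality is a known device for Riemannian gradient flows and game dynamics \cite{ABB,MS}. Result (iv) combines a quantitative form of the principle that invasion implies substitution \cite{CCLam,Geritz} with the usual small-step limit \cite{CFB,DL}.

Section 2 treats invasion fitness, and Section 3 treats global ecological and evolutionary dynamics. Auxiliary estimates are collected in two appendices. Integrals are over $\Omega$, $\|\cdot\|_p$ is the $L^p$ norm, $\bar f$ is the mean of $f$, and $b=rk$. We write
\[
\cS_\Lambda=\{(\rho,c):\Lambda^{-1}\le\rho,c\le\Lambda\},\qquad
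|\sigma-\hat\sigma|=\|\rho-\hat\rho\|_\infty+\|c-\hat c\|_\infty .
\]
Constants $C$, including those in $O(\cdot)$, depend only on $\Lambda$ and on the fixed data. Elliptic equations carry the natural boundary condition, and steady states are bounded.

\section{Local dynamics and invasion analysis}

By Appendix A, a resident with strategy $\sigma$ has a unique positive steady state $u^*$. Put $w=u^*/k$ and $\psi=\rho w$. Then
\begin{equation}\label{steady}
\int c\nabla\psi\cdot\nabla q=\int bw(1-w)q\quad\text{for all }q\in H^1(\Omega),
\qquad \inf\rho\le\psi\le\sup\rho .
\end{equation}
For $W\in L^\infty(\Omega)$ let
\begin{equation}\label{ray}
\lambda_1(\sigma,W)=\max_{0\ne q\in H^1}\frac{\int b(1-W)q^2/\rho-\int c|\nabla q|^2}{\int kq^2/\rho}.
\end{equation}
This is the principal eigenvalue of $-\nabla\cdot(c\nabla\phi)=(b(1-W)-\lambda k)\phi/\rho$. We normalize the eigenfunction by $\phi>0$ and $\|\phi\|_2=1$. The \emph{invasion fitness} of $\hat\sigma$ against the resident $\sigma$ is
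\[
\lambda(\sigma,\hat\sigma)=\lambda_1(\hat\sigma,w).
\]
The state $(u^*,0)$ is linearly unstable when this number is positive and linearly stable when it is negative. Set
\[
A=\int bw(1-w)^2,\qquad B=\int c|\nabla\psi|^2,\qquad M=\int k\rho w^2,
\]
and
\begin{equation}\label{G}
G(\sigma,\hat\sigma)=\frac1M\int\Big(bw^2(w-1)(\hat\rho-\rho)-(\hat c-c)|\nabla\psi|^2\Big).
\end{equation}
The first lemma identifies $G$ as the linear part of the fitness.

\begin{lemma}\label{expand}
Let $\sigma,\hat\sigma\in\cS_\Lambda$ and $\delta=|\sigma-\hat\sigma|$. Suppose that $0\le W\le2\Lambda^2$, that $\lambda_1(\sigma,W)=0$ with eigenfunction $\phi$, and that
\begin{equation}\label{close}
\|W-w\|_2+\big\|\phi-\psi/\|\psi\|_2\big\|_{H^1}\le C\delta .
\end{equation}
Then $\lambda_1(\hat\sigma,W)=G(\sigma,\hat\sigma)+O(\delta^2)$. In particular,
\begin{equation}\label{fit}
\lambda(\sigma,\hat\sigma)=G(\sigma,\hat\sigma)+O(\delta^2).
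\end{equation}
\end{lemma}
\begin{proof}
Let $\hat\phi$ be the eigenfunction of $\lambda_1(\hat\sigma,W)$. Test each eigenvalue equation with the other eigenfunction and subtract:
\[
\lambda_1(\hat\sigma,W)\int\frac{k\phi\hat\phi}{\hat\rho}
=\int b(W-1)(\hat\rho-\rho)\frac{\phi\hat\phi}{\rho\hat\rho}-\int(\hat c-c)\nabla\phi\cdot\nabla\hat\phi .
\]
By Lemma \ref{eig} and \eqref{close}, $\phi$ and $\hat\phi$ lie between $C^{-1}$ and $C$, and they differ from $\psi/\|\psi\|_2$ by $O(\delta)$ in $H^1$. So the right side is $\|\psi\|_2^{-2}MG+O(\delta^2)$. The integral on the left is bounded below and equals $\|\psi\|_2^{-2}M+O(\delta)$. Since $G=O(\delta)$, the claim follows. The hypotheses hold for $W=w$, because $\psi$ is then a positive eigenfunction with eigenvalue zero.
\end{proof}

When $\rho$ evolves, we must say what is held fixed. We take
\begin{equation}\label{kappa}
c=c_0\rho^{-\kappa},\qquad c_0\in L_+^\infty,\quad \kappa\in[0,1].
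\end{equation}
If $\kappa=1$, the diffusion rate $c\rho/k$ is fixed, and the edge behavior or the advection evolves. If $\kappa=0$, then $c$ is fixed and the diffusion rate evolves, as in example (c). By \eqref{G} and \eqref{fit}, the derivative of the fitness in a direction $\dot\rho$ is $\int g\dot\rho$, where
\begin{equation}\label{g}
g=\frac1M\Big(bw^2(w-1)+\frac{\kappa c}{\rho}|\nabla\psi|^2\Big)
\end{equation}
is the \emph{selection gradient}. By Lemma \ref{stab}, the map $\sigma\mapsto g\in L^1(\Omega)$ is Lipschitz on $\cS_\Lambda$.

\begin{lemma}\label{keylemma}
For every strategy and every constant $\theta>0$,
\begin{equation}\label{key}
\int g\,(\theta-\rho)=\frac1M\Big(\theta A+\int\Big(1-\kappa+\frac{\kappa\theta}{\rho}\Big)c|\nabla\psi|^2\Big).
\end{equation}
Moreover, for $\sigma\in\cS_\Lambda$,
\begin{equation}\label{coer}
C^{-1}\|\rho-\bar\rho\|_2^2\le A+B\le C\|\rho-\bar\rho\|_2^2,\qquad \|g\|_1\le C\|\rho-\bar\rho\|_2 .
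\end{equation}
In particular, $g=0$ only at ideal free strategies.
\end{lemma}
\begin{proof}
Taking $q=1$ and $q=\psi$ in \eqref{steady} gives $\int bw(1-w)=0$ and $B=\int b\rho w^2(1-w)$. Since $w^2(w-1)=w(1-w)^2-w(1-w)$, we obtain
\[
\int bw^2(w-1)=A,\qquad \int b\rho w^2(w-1)=-B .
\]
Inserting these in \eqref{g} proves \eqref{key}.

On $\cS_\Lambda$ we have $\Lambda^{-2}\le w\le\Lambda^2$, so $A$ is comparable to $\|1-w\|_2^2$. The identity $\rho-\bar\psi=\rho(1-w)+(\psi-\bar\psi)$ and the Poincar\'e inequality give the lower bound for $A+B$. Next take $q=\psi-\bar\rho=\rho(w-1)+(\rho-\bar\rho)$ in \eqref{steady}:
\[
B+\int b\rho w(1-w)^2=\int bw(1-w)(\rho-\bar\rho)\le C\sqrt A\,\|\rho-\bar\rho\|_2 .
\]
This gives the upper bound. Finally, $\|g\|_1\le C(\sqrt A+B)$.
\end{proof}

The direction found in \eqref{key} is also favored for mutations of any size.

\begin{theorem}\label{chord}
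Let $\rho$ be nonconstant, let $\hat\rho=\rho+s$ for a constant $s>0$, and let $\hat c\le c$. Then
\[
\lambda(\sigma,\hat\sigma)>0>\lambda(\hat\sigma,\sigma).
\]
\end{theorem}
\begin{proof}
Take $q=\psi+s$. Since $q/\hat\rho=w+s(1-w)/\hat\rho$, equation \eqref{steady} gives
\[
\int\frac{b(1-w)q^2}{\hat\rho}=\int c|\nabla q|^2+s\int\frac{b(1-w)^2q}{\hat\rho}.
\]
The last term is positive by \eqref{coer}: if $w\equiv1$, then $A=B=0$. As $\hat c\le c$, \eqref{ray} yields $\lambda(\sigma,\hat\sigma)>0$.

Now let $\hat w,\hat\psi$ belong to the resident $\hat\sigma$, and put $f=\hat\psi-s\ge\inf\rho$. Let $\phi$ be the eigenfunction of $\lambda_1(\sigma,\hat w)$. Test the equation of $\hat\psi$ with $\phi^2/f$ and use Picone's inequality:
\[
\int b\hat w(1-\hat w)\frac{\phi^2}{f}=\int\hat c\nabla f\cdot\nabla\frac{\phi^2}{f}\le\int\hat c|\nabla\phi|^2\le\int c|\nabla\phi|^2 .
\]
Since $\hat w/f=1/\rho+s(1-\hat w)/(\rho f)$, it follows that
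\[
\int\frac{b(1-\hat w)\phi^2}{\rho}-\int c|\nabla\phi|^2\le-s\int\frac{b(1-\hat w)^2\phi^2}{\rho f}<0 .\qedhere
\]
\end{proof}

\begin{remark}
Under \eqref{kappa}, the strategy $(1-\alpha)\rho+\alpha\theta$ with $0<\alpha<1$ can be rescaled to the form in Theorem \ref{chord}. So the theorem orders all non-ideal strategies on the segment from $\rho$ to $\theta$. If there are two habitat types and $\kappa=1$, any two strategies on the same side of the IFD lie on such a segment, after rescaling. The two-patch invasion result of \cite{LC} therefore holds for every arrangement of two habitat types in every dimension. The families in \cite{ALM,GLMP} are straight in $\log\rho$, not in $\rho$, so their examples are consistent with the theorem.
\end{remark}

\begin{definition}\label{canon}
Let $y\mapsto\sigma(y)$ be a $C^2$ map from $\R^m$ to $(L^\infty_+)^2$, and let $F(y)$ be the gradient of $\hat y\mapsto\lambda(\sigma(y),\sigma(\hat y))$ at $\hat y=y$. The \emph{canonical equation} with mutational covariance matrix $\Gamma$ is
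\begin{equation}\label{ce}
y'=\Gamma F(y),
\end{equation}
where the prime denotes the derivative in evolutionary time $\tau$. The IFD is \emph{globally convergence stable} if every solution converges to an ideal free strategy.
\end{definition}

The field $F$ is locally Lipschitz by \eqref{G} and Lemma \ref{stab}. The usual positive scalar factor in \eqref{ce} only changes the time parametrization, and we omit it.

\section{Global dynamics}

Subsection 3.1 determines when an invader replaces the resident. The convergence theorem is in Subsection 3.2 and its converse for three habitats is in Subsection 3.3. Subsection 3.4 connects both with \eqref{model}. We say that $\hat\sigma$ \emph{excludes} $\sigma$ if every solution of \eqref{model} with bounded nonnegative initial data and $v(\cdot,0)\not\equiv0$ converges uniformly to the semi-trivial steady state $(0,v^*)$.

\subsection{Nonexistence of positive steady state}

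\begin{theorem}\label{excl}
There is $C_*=C_*(\Omega,r,k,\Lambda)$ with the following property. Let $\sigma,\hat\sigma\in\cS_\Lambda$ satisfy one of the conditions
\begin{enumerate}
\item[\rm(i)] $G(\sigma,\hat\sigma)>C_*|\sigma-\hat\sigma|^2$;
\item[\rm(ii)] $\rho$ is nonconstant, $\hat\rho=\rho+s$ for a constant $s>0$, and $\hat c=c$.
\end{enumerate}
Then \eqref{model} has no positive steady state, and $\hat\sigma$ excludes $\sigma$.
\end{theorem}
\begin{proof}
In both cases $\lambda(\sigma,\hat\sigma)>0$, by \eqref{fit} with $C_*$ large or by Theorem \ref{chord}. By Lemma \ref{mono} it remains to rule out a positive steady state $(u,v)$. Suppose there is one, and put
\[
w_1=u/k,\quad w_2=v/k,\quad W=w_1+w_2,\quad \psi_1=\rho w_1,\quad \psi_2=\hat\rho w_2 .
\]

(i) Let $\delta=|\sigma-\hat\sigma|$. The functions $\psi_j$ are positive eigenfunctions, so $\lambda_1(\sigma,W)=\lambda_1(\hat\sigma,W)=0$. Write $\psi_1=a_1\phi$ and $\psi_2=a_2\hat\phi$ with normalized $\phi,\hat\phi$. Testing with $(\psi_j-\Lambda)_+$ gives $\psi_j\le\Lambda$, so $W\le2\Lambda^2$. From $\int bw_1(1-W)=0$ we get $\sup W\ge1$. By Lemma \ref{eig}, $a_1+a_2$ therefore lies between $C^{-1}$ and $C$.

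Let $\Psi=(a_1+a_2)\phi$ and
\[
e=W-\Psi/\rho=a_2(\hat\phi/\hat\rho-\phi/\rho).
\]
Lemma \ref{eig} gives $|e|\le C$ and $\|e\|_2\le C\delta$. Also $-\nabla\cdot(c\nabla\Psi)=b(\Psi/\rho)(1-\Psi/\rho-e)$, so Lemma \ref{stab} gives $\|\Psi-\psi\|_{H^1}\le C\delta$. Hence \eqref{close} holds, and Lemma \ref{expand} yields $|G(\sigma,\hat\sigma)|\le C\delta^2$. This is impossible if $C_*>C$.

(ii) For $0<\ell<s$ define
\[
R=\frac{\psi_2}{s-\ell}-\frac{\psi_1}{\ell}-1,\qquad Z=\frac{w_2}{s-\ell}-\frac{w_1}{\ell}.
\]
Then $(\rho+\ell)Z=R+1-W$ and $-\nabla\cdot(c\nabla R)=b(1-W)Z$. Therefore
\[
-\nabla\cdot(c\nabla R)-\frac{b(1-W)}{\rho+\ell}R=\frac{b(1-W)^2}{\rho+\ell}\ge0 .
\]
As $\ell$ runs from $0$ to $s$, $\inf R$ varies continuously from $-\infty$ to $+\infty$. Choose $\ell$ with $\inf R=0$. By \eqref{harnack}, $R\equiv0$, and hence $W\equiv1$. Then $\psi_1$ and $\psi_2$ are constant, and $\psi_1/\rho+\psi_2/(\rho+s)=1$ forces $\rho$ to be constant. This is a contradiction.
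\end{proof}

\subsection{Main result}

We consider two mutation models.

\emph{Independent multiplicative mutations.} Let $\chi_1,\dots,\chi_n\in L^\infty(\Omega)$ be nonnegative and linearly independent, with $\sum_i\chi_i=1$. They may be the indicator functions of habitats, which need not be connected, or a smooth partition of unity. Let
\begin{equation}\label{family}
\rho=\sum_iz_i\chi_i,\qquad c=c_0\rho^{-\kappa}\exp\Big(\sum_i\zeta_i\chi_i\Big).
\end{equation}
The traits are $\log z_i$ and $\zeta_i$. The latter change the speed of movement without changing $\rho$. If they mutate independently, with variances $\mu_i$ and $\nu_i$, then \eqref{ce} reads
\begin{equation}\label{ce1}
(\log z_i)'=\mu_iz_i\int g\chi_i,\qquad \zeta_i'=-\frac{\nu_i}{M}\int\chi_i\,c|\nabla\psi|^2 .
\end{equation}

\emph{Additive mutations with arbitrary covariance.} Assume \eqref{kappa}. Let $H$ be a real Hilbert space continuously embedded in $L^\infty(\Omega)$. It defines a covariance operator $\Gamma:L^1(\Omega)\to H$ by $\langle\Gamma f,h\rangle_H=\int fh$. Let $K\subset H$ be a closed convex set of feasible strategies. We assume that $K$ contains a constant function and that its elements lie between two fixed positive constants. With $\mathcal N_K$ the normal cone of $K$, the constrained canonical equation is
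\begin{equation}\label{ce2}
\rho'\in\Gamma g-\mathcal N_K(\rho).
\end{equation}
For example, $H=\operatorname{span}\{\chi_i\}$ with a suitable norm gives any positive definite covariance matrix for $z$. The choice $H=H^s(\Omega)$, $s>N/2$, gives function-valued traits.

\begin{theorem}\label{main}
Let $\Omega$, $r$, $k$, $c_0$ and $\kappa\in[0,1]$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] Let $\mu_i,\nu_i\ge0$, with at most one $\mu_i$ equal to zero. Every solution of \eqref{ce1} exists for all $\tau\ge0$ and converges exponentially to a limit $(z^\infty,\zeta^\infty)\in(0,\infty)^n\times\R^n$ with $z_1^\infty=\dots=z_n^\infty$. Moreover, $\|u^*-k\|_\infty\to0$ exponentially.
\item[\rm(ii)] For every $\rho(0)\in K$, equation \eqref{ce2} has a unique Lipschitz solution $\rho:[0,\infty)\to K$. It converges to a constant, weakly in $H$ and strongly in $L^2(\Omega)$, and $\|u^*-k\|_2\to0$.
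\end{enumerate}
\end{theorem}
\begin{proof}
(i) Constants in this part may depend on the initial strategy. Let $I=\{i:\mu_i>0\}$ and
\[
V_\theta(z)=\sum_{i\in I}\frac1{\mu_i}\Big(\frac{\theta}{z_i}-1+\log\frac{z_i}{\theta}\Big)\ge0 .
\]
If $\mu_j=0$ for some $j$, then $z_j$ is constant in time and we take $\theta=z_j$. Otherwise we fix any $\theta>0$. In both cases
\begin{equation}\label{lyap}
\frac{d}{d\tau}V_\theta=\sum_{i=1}^n(z_i-\theta)\int g\chi_i=\int g\,(\rho-\theta)\le0,
\end{equation}
by \eqref{key}. Hence $z$ stays in a compact subset of $(0,\infty)^n$.

By the bounds in \eqref{steady}, $M$ stays between two positive constants, whatever $c$ may be. So \eqref{key} and \eqref{lyap} give $V_\theta'\le-C^{-1}(A+B)$, and $A+B$ is integrable on the interval of existence. Since $|\zeta_i'|\le CB$, the vector $\zeta$ is bounded. Thus the solution is global and the strategies remain in some $\cS_\Lambda$.

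To obtain the rate, let $\mathcal V(z)=V_{\theta(z)}(z)$. Here $\theta(z)=z_j$ if $\mu_j=0$, and otherwise
\[
\theta(z)=\sum_i\mu_i^{-1}\Big/\sum_i(\mu_iz_i)^{-1},
\]
which minimizes $\theta\mapsto V_\theta(z)$. In the first case $\theta(z)$ is constant in time, and in the second $\partial_\theta V_\theta=0$ at $\theta(z)$. So \eqref{lyap} holds for $\mathcal V$, with $\theta=\theta(z)\in[\min z_i,\max z_i]$.

On compact sets, $\mathcal V$ is comparable to $(\max z_i-\min z_i)^2$. By the linear independence of the $\chi_i$, so is $\|\rho-\bar\rho\|_2^2$. Now \eqref{key} and \eqref{coer} give
\[
\mathcal V'\le-C^{-1}\mathcal V .
\]
Thus $\max z_i-\min z_i$ decays exponentially. By \eqref{coer}, so do $z'$ and $\zeta'$, which proves the convergence. Finally, \eqref{steady} gives $\|w-1\|_\infty\le(\max z_i-\min z_i)/\min z_i$.

(ii) The map $\rho\mapsto\Gamma g$ is bounded and Lipschitz from $K$ to $H$, and $\mathcal N_K$ is maximal monotone. A Lipschitz perturbation of a maximal monotone operator has a unique global strong solution from each point of its domain, and the velocity is the admissible one of least norm \cite[Chapter III]{Brezis}. Since $0\in\mathcal N_K(\rho)$, we get $\|\rho'\|_H\le\|\Gamma g\|_H\le C$.

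Let $\theta$ be any constant in $K$. The definition of the normal cone and Lemma \ref{keylemma} give, for almost every $\tau$,
\[
\frac12\frac d{d\tau}\|\rho-\theta\|_H^2\le\int g\,(\rho-\theta)\le-C^{-1}\|\rho-\bar\rho\|_2^2 .
\]
So $\|\rho-\theta\|_H$ has a limit. Also $\|\rho-\bar\rho\|_2^2$ is integrable and Lipschitz in $\tau$, so it tends to zero. By \eqref{coer}, $A\to0$, which means $u^*\to k$ in $L^2$.

We conclude with Opial's argument \cite{Opial}. The orbit is bounded in $H$, and each of its weak limit points is a constant in $K$. If $\theta_1$ and $\theta_2$ are two of them, then $\|\rho-\theta_1\|_H^2-\|\rho-\theta_2\|_H^2$ converges. Hence $\langle\rho,\theta_1-\theta_2\rangle_H$ converges, which forces $\theta_1=\theta_2$. The orbit therefore converges weakly in $H$. Its mean converges, and so it converges in $L^2$.
\end{proof}

\begin{remark}
In the $n$-patch model of \cite{LC}, take $\kappa=1$ and let $\chi_i$ be the indicator function of $\Omega_i$. Part (i) says that $p_i\to k_{i+1}/k_i$ for all $i$, from any initial edge behavior and for all patch lengths and parameters. The diffusion rates are proportional to $e^{\zeta_i}$. They decrease, in agreement with \cite{Dockery,Hastings}, but they have positive limits. Selection for slow dispersal thus stops before dispersal is lost.
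\end{remark}

\subsection{Correlated mutations}

Let $\kappa=1$, $\zeta=0$ and $n=3$, and let the $\chi_i$ be the indicator functions of three habitats. Only the ratios of the $z_i$ matter, so the traits are
\[
y_1=\log(z_1/z_2),\qquad y_2=\log(z_2/z_3).
\]
In the three-patch model \eqref{edge}, $y_i=\log p_i-\log(k_{i+1}/k_i)$. For a symmetric positive definite $2\times2$ matrix $\Gamma$, define
\[
\mu_1=\Gamma_{11}+\Gamma_{12},\qquad \mu_2=-\Gamma_{12},\qquad \mu_3=\Gamma_{22}+\Gamma_{12}.
\]
The sum of any two of these numbers is positive, so at most one is nonpositive. They are all nonnegative exactly when $\Gamma$ comes from independent mutations of the $\log z_i$, and they are then the variances.

\begin{theorem}\label{three}
Consider $y'=\Gamma F(y)$.
\begin{enumerate}
\item[\rm(i)] The IFD $y=0$ is locally asymptotically stable for every $\Gamma$ and every landscape.
\item[\rm(ii)] It is globally convergence stable in every landscape if and only if $\mu_1,\mu_2,\mu_3\ge0$.
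\item[\rm(iii)] Suppose that $\mu_1<0$. Let $\Omega=(0,3)$ and $r=k=c_0=1$, and let habitat $i$ be $(i-1,i)$. Then there is a nonempty open set of initial strategies for which $|y|\to\infty$ and $u^*$ converges uniformly to $1$ on $(0,1)\cup(2,3)$ and to $0$ on $(1,2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G_i=z_i\int g\chi_i$. Then $(G_1,G_2,G_3)=(F_1,F_2-F_1,-F_2)$. Consequently $y'=\Gamma F$ is the equation induced by $(\log z_i)'=\mu_iG_i$, whatever the signs of the $\mu_i$. In particular, relabeling the habitats permutes the $\mu_i$. So (ii) follows from Theorem \ref{main}(i) and (iii).

For (i), normalize $z_2=1$. For small $y$, Lemma \ref{keylemma} gives
\[
\frac12\big(y\cdot\Gamma^{-1}y\big)'=\sum_iG_i\log z_i=\int g\,(\rho-1)+O(|y|^2\|g\|_1)\le-C^{-1}|y|^2+C|y|^3 .
\]

For (iii), write $u=u^*$ and $p_i=e^{y_i}$. Then $u_{xx}=u(u-1)$ in each patch and $u(i^+)=p_iu(i^-)$. The flux $J=-u_x$ is continuous and vanishes at $0$ and $3$. From \eqref{g},
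\[
MG_i=z_i\int_{i-1}^i\big(u_x^2+u^2(u-1)\big)\,dx=-\big[\psi J\big]_{i-1}^i,
\]
and therefore
\begin{equation}\label{F}
F_i=-\psi(i)J(i)/M,\qquad i=1,2 .
\end{equation}
For $0<\varepsilon\le1/60$ let
\[
\mathcal R_\varepsilon=\{y:p_1<\varepsilon,\ p_1p_2>1/\varepsilon\}.
\]

\emph{Claim 1:} In $\mathcal R_\varepsilon$ we have $F_1<0$ and $0<F_2/F_1<15\varepsilon$.

Since $J_x=u(1-u)\le1/4$, we have $|J|\le3/4$. Also $\int u^2=\int u$, so $\int u^2\le3$. Thus $u\le\sqrt3+3/4<3$ on each patch. Put $\beta_1=u(1^+)$ and $\beta_2=u(2^-)$. Then
\[
\beta_1=p_1u(1^-)\le3\varepsilon,\qquad \beta_2=u(2^+)/p_2\le3\varepsilon p_1 .
\]
On $(1,2)$ we have $-u_{xx}\le u$. The length of this interval is less than $\pi$, so the maximum principle gives
\[
u\le\frac{\beta_1\sin(2-x)+\beta_2\sin(x-1)}{\sin1}\le\beta_1+\beta_2<1 .
\]
Hence $u$ is concave on $(1,2)$ and lies above its chord. Comparing derivatives at the endpoints, we find
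\begin{equation}\label{flux}
\frac{\beta_1\cos1-\beta_2}{\sin1}\le J(1)\le\beta_1,\qquad \beta_1-\beta_2\le J(2)\le\frac{\beta_1}{\sin1}.
\end{equation}

Integrating $u_{xx}/u=u-1$ over $(0,1)$ gives $\int_0^1u\ge1-J(1)/u(1^-)\ge1-\varepsilon$. If $u(0)\ge1$, then $u\ge1$ on $(0,1)$. If $u(0)<1$, then $u$ is decreasing and concave there, with $0\le J\le J(1)\le3\varepsilon$. In either case
\begin{equation}\label{left}
u\ge1-4\varepsilon\ge1/2\quad\text{on }(0,1).
\end{equation}
It follows that $\psi(2)/\psi(1)=\beta_2/\beta_1\le6\varepsilon$. By \eqref{flux}, $J(1)\ge\beta_1/2$ and $0<J(2)\le1.2\beta_1$. Claim 1 now follows from \eqref{F}.

\emph{Claim 2:} For small $\varepsilon$, the set $\mathcal R_\varepsilon$ is forward invariant, and $y_1\to-\infty$ and $y_1+y_2\to+\infty$ along every solution in it.

With $\omega=F_2/F_1$ we have
\[
y_1'=F_1(\Gamma_{11}+\omega\Gamma_{12}),\qquad (y_1+y_2)'=F_1(\mu_1+\omega\mu_3).
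\]
Since $\Gamma_{11}>0>\mu_1$, for small $\varepsilon$ both $-y_1'$ and $(y_1+y_2)'$ are positive and comparable to $|F_1|$. This proves the invariance. By \eqref{left}, $M\ge z_1/4$, so $F_1$ is bounded and the solution is global. If $\int_0^\infty|F_1|\,d\tau$ were finite, the solution would converge to a point of $\mathcal R_\varepsilon$ with $F_1=0$, contrary to Claim 1. This proves Claim 2.

The solution therefore enters $\mathcal R_{\varepsilon'}$ for every $\varepsilon'>0$. So $u\to0$ on $(1,2)$, and $J(1),J(2)\to0^+$. Since $J(1)>0$, we have $u<1$ on $(0,1)$, and \eqref{left} gives $u\to1$ there. Since $J(2)>0=J(3)$, the equation forces $u>1$ on $(2,3)$. There $|u_x|\le J(2)$ and $\int_2^3(u-1)\le J(2)$, so $u\to1$.
\end{proof}

\subsection{Successive invasions}

We now let the competition system decide each evolutionary step. Take a family $\sigma(y)$ as in Definition \ref{canon}. Let $\xi_0,\xi_1,\dots$ be independent copies of a symmetric random vector $\xi$ with bounded density, compact support and covariance $\Gamma$.

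Given the resident $Y_j$, a mutant $Y_j+\delta\xi_j$ appears. It becomes established with probability $\min\{1,\lambda_+\}$, where $\lambda$ is its invasion fitness. If it does not, then $Y_{j+1}=Y_j$. If it does, and it excludes the resident in \eqref{model}, then $Y_{j+1}=Y_j+\delta\xi_j$. In the remaining case we call the sequence \emph{interrupted}.

\begin{theorem}\label{tss}
Let $y(\tau)$ solve \eqref{ce} on $[0,T]$ with $F(y(\tau))\ne0$, and let $Y_0=y(0)$. For each $\varepsilon>0$ there is $C$ such that the following holds for small $\delta$ with probability at least $1-C\delta$. The sequence is not interrupted during the first $2T/\delta^2$ steps, and
\[
|Y_j-y(j\delta^2/2)|\le\varepsilon\qquad\text{for all }j\le2T/\delta^2 .
\]
\end{theorem}
\begin{proof}
We may take $\varepsilon$ so small that $|F|$ is bounded below on the closed $\varepsilon$-neighborhood of the trajectory. For a resident in this neighborhood, \eqref{fit} gives $\lambda=\delta F\cdot\xi+O(\delta^2)$. By Theorem \ref{excl}(i), the mutant excludes the resident whenever $F\cdot\xi>C_1\delta$, for a fixed $C_1$. The probability of an interruption at one step is therefore at most
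\[
\mathbb E\big[\lambda_+\mathbf 1_{\{F\cdot\xi\le C_1\delta\}}\big]\le C\delta^2\,\mathbb P(|F\cdot\xi|\le C\delta)\le C\delta^3 .
\]
Over $2T/\delta^2$ steps these probabilities add up to $O(\delta)$.

Let $\tilde Y_j$ be the chain in which every established mutant replaces the resident. It agrees with $Y_j$ until an interruption. Stop it when $|\tilde Y_j-y(j\delta^2/2)|$ first exceeds $\varepsilon$. Before that time, by the symmetry of $\xi$, its increments have conditional mean
\[
\delta^2\,\mathbb E[\xi(F\cdot\xi)_+]+O(\delta^3)=\tfrac12\delta^2\Gamma F(\tilde Y_j)+O(\delta^3)
\]
and conditional second moment $O(\delta^3)$. So the martingale part has second moment $O(\delta)$ after $2T/\delta^2$ steps. By Doob's inequality, it stays below any fixed $\varepsilon'>0$ with probability $1-O(\delta)$. On that event the discrete Gronwall inequality gives $|\tilde Y_j-y(j\delta^2/2)|\le C(\varepsilon'+\delta)$, up to and including the stopping time. This is less than $\varepsilon$ for small $\varepsilon'$ and $\delta$, so the chain is not stopped.
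\end{proof}

In the setting of Theorem \ref{main}(i) with positive variances, $F$ vanishes only at ideal free strategies. These are equilibria and are not reached in finite time. Hence, from any non-ideal strategy and with probability tending to one as $\delta\to0$, a sequence of competitive exclusions gives $\|u^*-k\|_\infty\le\varepsilon$ after $O(\delta^{-2}\log(1/\varepsilon))$ mutations. Table \ref{summary} collects the evolutionary outcomes.

\begin{table}[ht]
\centering
\caption{Outcome of gradual evolution.}\label{summary}
\vspace{4pt}
\begin{tabular}{lll}
\toprule
Traits & Covariance & Outcome\\
\midrule
$\log z_i$ and $\zeta_i$, any $n$ & diagonal & exponential convergence to the IFD\\
the function $\rho\in K$ & arbitrary & convergence to the IFD\\
$\log(z_i/z_{i+1})$, $n=3$ & all $\mu_i\ge0$ & convergence in every landscape\\
$\log(z_i/z_{i+1})$, $n=3$ & some $\mu_i<0$ & escape in some landscape\\
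\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

The proofs of convergence stability in \cite{CCL,GLMP,LC} determine the sign of selection from the direction of the population flux, and so they need monotone steady states. Identity \eqref{key} needs no information on that direction. It shows that a move towards the IFD along a straight line in $\rho$ is always favored. In particular, the non-ideal evolutionary endpoints suggested in \cite{GLMP} can occur only because the trait is confined to a restricted family.

Whether evolution follows the favored direction depends on how mutations are correlated. In Theorem \ref{three}(iii), individuals leak from the first patch to the third through the second. Selection mainly acts to close the first edge. A strong negative correlation, $\Gamma_{12}<-\Gamma_{11}$, changes the second edge at the same time and by enough to maintain the imbalance. The middle patch is emptied, although it is as good as the other two.

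Some questions remain open. For $n\ge4$ we have not classified the covariances of $\log z$ that give convergence in every landscape. In particular, independent mutations of the interface parameters $\log p_i$ in \eqref{edge} are covered by our results only for $n\le3$. Theorem \ref{tss} follows the population into any fixed neighborhood of the IFD, but it does not describe the polymorphisms that may form at distances comparable to the mutation size.

\appendix
\section{Semi-trivial steady state}

We use one result from regularity theory. For $\sigma\in\cS_\Lambda$, let $T_t$ be the semigroup of $(k/\rho)q_t=\nabla\cdot(c\nabla q)$ with the natural boundary condition. It is positive, $T_t1=1$, and for each $t>0$,
\begin{equation}\label{kernel}
C_t^{-1}\|f\|_1\le T_tf\le C_t\|f\|_1\qquad\text{for }f\ge0,
\end{equation}
where $C_t$ depends only on $t,\Omega,k,\Lambda$. This follows from the two-sided Gaussian bounds for the Neumann heat kernel on a Lipschitz domain. These bounds persist when the energy form and the measure are multiplied by functions in $L^\infty_+$ \cite{GS,Sturm}. Comparing $e^{\pm Ct}q$ with $T_tq$, we obtain for $0\le q\in H^1(\Omega)$:
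\begin{equation}\label{harnack}
\begin{aligned}
-\nabla\cdot(c\nabla q)\ge-C_0q\ &\Longrightarrow\ q\ge C^{-1}\|q\|_1,\\
-\nabla\cdot(c\nabla q)\le C_0q\ &\Longrightarrow\ q\le C\|q\|_1 .
\end{aligned}
\end{equation}
Here and below, $C$ may also depend on $C_0$.

The constants $\inf\rho$ and $\sup\rho$ are a subsolution and a supersolution of \eqref{steady}, so there is a solution $\psi$ between them. Every bounded nonnegative nontrivial solution is bounded below by \eqref{harnack}. The next lemma, with $\hat\sigma=\sigma$ and $e=0$, shows that it equals $\psi$.

\begin{lemma}\label{stab}
Let $\sigma,\hat\sigma\in\cS_\Lambda$, $|e|\le C_0$ and $C_0^{-1}\le\Psi\le C_0$. Suppose that $\Psi\in H^1(\Omega)$ solves
\[
-\nabla\cdot(\hat c\nabla\Psi)=b\frac{\Psi}{\hat\rho}\Big(1-\frac{\Psi}{\hat\rho}-e\Big).
\]
Then $\|\Psi-\psi\|_{H^1}\le C(|\sigma-\hat\sigma|+\|e\|_2)$.
\end{lemma}
\begin{proof}
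Testing with $\Psi$ gives $\|\nabla\Psi\|_2\le C$. Let $D=\Psi-\psi$. Subtract the two equations and test with $D$:
\[
\int\Big(c|\nabla D|^2-\frac{b(1-w)}{\rho}D^2\Big)+\int\frac{b\Psi}{\rho^2}D^2=\int(c-\hat c)\nabla\Psi\cdot\nabla D+\int fD,
\]
where $|f|\le C(|\sigma-\hat\sigma|+|e|)$. By \eqref{steady}, the first integral equals $\int c\psi^2|\nabla(D/\psi)|^2\ge0$. So the left side is at least $C^{-1}\|D\|_2^2$. It is also at least $\Lambda^{-1}\|\nabla D\|_2^2-C\|D\|_2^2$, and hence at least $C^{-1}\|D\|_{H^1}^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{eig}
Let $\sigma,\hat\sigma\in\cS_\Lambda$ and $|W|\le C_0$. The normalized eigenfunctions $\phi,\hat\phi$ of $\lambda_1(\sigma,W)$ and $\lambda_1(\hat\sigma,W)$ lie between $C^{-1}$ and $C$ and have $H^1$ norm at most $C$. Moreover, $\|\hat\phi-\phi\|_{H^1}\le C|\sigma-\hat\sigma|$.
\end{lemma}
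\begin{proof}
The eigenvalues $\lambda,\hat\lambda$ are bounded by \eqref{ray}. The bounds on $\phi,\hat\phi$ then follow from \eqref{harnack} and the equations. Let $\delta=|\sigma-\hat\sigma|$. Using each eigenfunction as a test function in \eqref{ray} for the other problem gives $|\hat\lambda-\lambda|\le C\delta$. Define
\[
E(q,h)=\int\Big(c\nabla q\cdot\nabla h-\frac{b(1-W)-\lambda k}{\rho}\,qh\Big),
\]
and define $\hat E$ in the same way. Write $\hat\phi=a\phi+D$ with $\int D\phi=0$, so that $a>0$. By the Poincar\'e inequality,
\[
E(D,D)=\int c\phi^2|\nabla(D/\phi)|^2\ge C^{-1}\min_{\gamma\in\R}\|D-\gamma\phi\|_2^2=C^{-1}\|D\|_2^2 .
\]
As in Lemma \ref{stab}, it follows that $E(D,D)\ge C^{-1}\|D\|_{H^1}^2$. On the other hand,
\[
E(D,D)=(E-\hat E)(\hat\phi,D)\le C\delta\|D\|_{H^1}.
\]
Thus $\|D\|_{H^1}\le C\delta$. Finally, $0\le1-a\le1-a^2=\|D\|_2^2\le C\delta$.
\end{proof}

\section{Comparison principle}

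In the variables $\psi_1=\rho u/k$ and $\psi_2=\hat\rho v/k$, system \eqref{model} is a locally Lipschitz perturbation of two positive semigroups on $L^\infty(\Omega)$. Bounded nonnegative data give global bounded solutions. The order $\psi_1\ge\tilde\psi_1$, $\psi_2\le\tilde\psi_2$ is preserved. A solution starting at a super- or sub-equilibrium is monotone in time and converges in $L^1$ to a steady state. The convergence is uniform, by \eqref{kernel} and Duhamel's formula on short time intervals. The following argument is standard \cite{Hess}; we include it because the coefficients are only measurable.

\begin{lemma}\label{mono}
If $\lambda(\sigma,\hat\sigma)>0$ and \eqref{model} has no positive steady state, then $\hat\sigma$ excludes $\sigma$.
\end{lemma}
\begin{proof}
Let $\psi$ and $\hat\psi$ be the single-species steady states. Compare each component with the single-species solution starting from a large constant. This gives $\limsup\psi_1\le\psi$ and $\limsup\psi_2\le\hat\psi$, uniformly in $\Omega$.

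Let $\phi$ be the eigenfunction of $\lambda(\sigma,\hat\sigma)$. Choose $\varepsilon>0$ with $\varepsilon r(w+\phi/\hat\rho)\le\lambda(\sigma,\hat\sigma)$. Substitution in the equations shows that $((1+\varepsilon)\psi,\varepsilon'\phi)$ is a super-equilibrium for every $\varepsilon'\in(0,\varepsilon]$. Along the solution starting there, the first component decreases and the second increases. Its limit has a positive second component, so by hypothesis the limit is $(0,\hat\psi)$.

For the given solution, at some large time we have $\psi_1\le(1+\varepsilon)\psi$. By \eqref{kernel}, at that time also $\psi_2\ge\varepsilon'\phi$ for some $\varepsilon'\in(0,\varepsilon]$. Comparison gives $\psi_1\to0$ and $\liminf\psi_2\ge\hat\psi$ uniformly, which completes the proof.
\end{proof}

\end{document}
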